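\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Singularities of orbit closures and Auslander--Reiten quivers]{Singularities of orbit closures, Auslander--Reiten quivers, and orientations of trees}
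\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singularities of orbit closures in the module varieties of a representation-finite algebra, taken only as a set of smooth equivalence classes, determine the nonprojective part of its Auslander--Reiten quiver up to reversing connected components. It follows that they determine a Dynkin quiver up to reversing all arrows, and a standard selfinjective algebra of finite type up to derived equivalence. In contrast, we prove that derived equivalent Euclidean quivers have the same singularities. Thus the singularities attached to a tree with at least three vertices depend on its orientation exactly when the tree is a Dynkin diagram.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $A$ be a finite-dimensional algebra. The $A$-module structures on $k^d$ form an affine variety on which $GL(d)$ acts, and the orbits are the isomorphism classes. We write $\Sing(A)$ for the set of smooth equivalence classes of singularities occurring in the orbit closures, as $d$ varies. For a quiver $Q$ we put $\Sing(Q)=\Sing(kQ)$.

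Much of what is known about these sets comes from theorems that move singularities from one algebra to another; see the survey \cite{Zwa11}. Bobi\'nski and Zwara showed that every singularity of a type $A$ quiver, of any orientation, occurs for an equioriented type $A$ quiver, in general a larger one \cite{BZ01,BZ02}. Skowro\'nski and Zwara showed that derived equivalent selfinjective algebras have the same singularities \cite{SZ03}. These results leave open the following questions.
\begin{enumerate}
\item If the underlying tree of a quiver $Q$ is fixed, does $\Sing(Q)$ depend on the orientation?
\item Does the theorem of Skowro\'nski and Zwara have a converse in finite representation type?
\item Can the Auslander--Reiten quiver of a representation-finite algebra $A$ be recovered from $\Sing(A)$?
\end{enumerate}

The difficulty is that an element of $\Sing(A)$ does not remember the modules that produced it, or even their dimension. To show that a singularity does not belong to $\Sing(B)$, one has to rule out every point of every orbit closure for $B$. The simplest singularities give no help: by Bongartz \cite{Bon94}, minimal degenerations for any Dynkin quiver yield only the varieties of matrices of rank at most one. In this paper we answer all three questions.

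\subsection{Summary of results and methods}
Let $A$ be representation-finite, with Auslander--Reiten translation $\tau$. We identify isomorphic modules. Let $\cN(A)$ be the set of nonprojective indecomposables, and $\Gamma(A)$ the full subquiver of the Auslander--Reiten quiver on $\cN(A)$. Let $\cE(A)=\cN(A)\cup\tau\cN(A)$ be the set of indecomposables that are not both projective and injective, and put $e(A)=|\cE(A)|$.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be representation-finite algebras with $\Sing(A)\subseteq\Sing(B)$.
\begin{enumerate}[(i)]
\item We have $e(A)\le e(B)$.
\item If $e(A)=e(B)$, there are a bijection $\psi\colon\cE(A)\to\cE(B)$ and an injection $\phi\colon\cN(A)\to\cN(B)$ such that each connected component $\cC$ of $\Gamma(A)$ satisfies one of the following.
\begin{itemize}
\item[$(+)$] The map $\phi$ is an isomorphism from $\cC$ onto a full subquiver of $\Gamma(B)$, and $\psi U=\phi U$, $\psi\tau U=\tau\phi U$ for all $U\in\cC$.
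\item[$(-)$] The map $\phi$ is an anti-isomorphism from $\cC$ onto a full subquiver of $\Gamma(B)$, and $\psi U=\tau\phi U$, $\psi\tau U=\phi U$ for all $U\in\cC$.
\end{itemize}
No arrow joins the images of different components.
\item If $\Sing(A)=\Sing(B)$, then (ii) applies and $\phi$ is bijective. So $\Sing(A)$ determines $\Gamma(A)$ up to reversing connected components.
\end{enumerate}
\end{theorem}

From now on, the quivers whose path algebras we consider are finite, connected and acyclic.

\begin{corollary}\label{cor:dynkin}
Dynkin quivers $Q$ and $Q'$ satisfy $\Sing(Q)=\Sing(Q')$ if and only if $Q'\cong Q$ or $Q'\cong Q^{\mathrm{op}}$.
\end{corollary}

Recall that a representation-finite algebra is \emph{standard} if its category of indecomposables is the mesh category of its Auslander--Reiten quiver. This is automatic in characteristic different from $2$.

\begin{corollary}\label{cor:selfinj}
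Let $A$ and $B$ be connected, standard, representation-finite selfinjective algebras. Then $\Sing(A)=\Sing(B)$ if and only if $A$ and $B$ are derived equivalent.
\end{corollary}

Outside Dynkin type, the behavior of quivers is the opposite of that in Corollary \ref{cor:dynkin}.

\begin{theorem}\label{thm:euclid}
If $Q$ and $Q'$ are Euclidean quivers with derived equivalent path algebras, then $\Sing(Q)=\Sing(Q')$.
\end{theorem}

Together with the wild case, which follows at once from known results, this answers question (1) completely.

\begin{corollary}\label{cor:trees}
Let $\Delta$ be a tree with at least three vertices. All orientations of $\Delta$ have the same set of singularities if and only if $\Delta$ is not a Dynkin diagram.
\end{corollary}

The proof of Theorem \ref{thm:main} goes as follows. In Section \ref{sec:tangent} we compute tangent spaces at degenerations given by one or two Auslander--Reiten sequences. In Section \ref{sec:thick} we study \emph{thick} degenerations, where every module in $\cE(A)$ occurs several times. For these, the components of the singular locus correspond to Auslander--Reiten sequences, and their pairwise intersections record the irreducible maps.

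A singularity of a thick degeneration over $A$ could still be realized over $B$ by a degeneration which is not thick, and about which we know nothing. We avoid this by counting. In Section \ref{sec:count} we show that $B$ has at most about $c^{e(B)}$ singularities of codimension at most $c$, and that the degenerations which are not thick account for at most about $c^{e(B)-1/2}$ of them. In Section \ref{sec:proof} we produce about $c^{e(A)}$ distinct thick singularities over $A$. When $e(A)=e(B)$, one of them must be thick over both algebras, and it yields $\phi$ and $\psi$.

Section \ref{sec:euclid} proves Theorem \ref{thm:euclid} by constructing a Hom-controlled functor from sheaves on a weighted projective line.

\subsection{Relation to existing literature}

\subsubsection*{Transfer of singularities}
The closest earlier results are those of \cite{BZ01,BZ02,SZ03} recalled above, and Zwara's theorem on Hom-controlled functors \cite{Zwa02a}. They give sufficient conditions for $\Sing(A)\subseteq\Sing(B)$, whereas Theorem \ref{thm:main} gives necessary ones. The ``if'' direction of Corollary \ref{cor:selfinj} is the theorem of \cite{SZ03}. We are not aware of an earlier reconstruction theorem of this kind, or of a previous proof of Theorem \ref{thm:euclid}.

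\subsubsection*{Local structure of orbit closures}
The description of degenerations by Auslander--Reiten sequences goes back to Riedtmann \cite{Rie86}. The upper bound for tangent spaces in Lemma \ref{lem:bounds} is due to Riedtmann and Zwara \cite{RZ13}. For Dynkin quivers, Proposition \ref{prop:tangent}(i) reflects Bongartz's description of minimal singularities \cite{Bon94}, and Lemma \ref{lem:cancel} is a form of his cancellation theorem from the same paper. We include the short proofs of the versions we need. We use without proof two theorems of Zwara on representation-finite algebras, stated as Theorem \ref{thm:zwara}.

\subsection*{Conventions}
The field $k$ is algebraically closed, of any characteristic. Algebras and modules are finite-dimensional over $k$. In Sections \ref{sec:prelim}--\ref{sec:proof}, all algebras are representation-finite.

\section{Preliminaries}\label{sec:prelim}

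\subsection{Smooth equivalence}
Two pointed varieties are \emph{smoothly equivalent} if some pointed variety admits a smooth pointed morphism to each of them \cite{Hes76}. The \emph{excess} $\dim T_xX-\dim_xX$ of a pointed variety $(X,x)$ is invariant under smooth equivalence.

Let $\cO_M$ be the orbit of a module $M$, and $\Ob_M$ its closure with the reduced structure. A \emph{degeneration} is a pair $(M,N)$ with $N\in\Ob_M$. We write $\Sing(M,N)$ for the class of $(\Ob_M,N)$, and $c(M,N)$ for the codimension of $\cO_N$ in $\Ob_M$. With the notation $[X,Y]=\dim\Hom_A(X,Y)$, we have
\[
c(M,N)=[N,N]-[M,M].
\]
Transposing matrices shows that $\Sing(A)=\Sing(A^{\mathrm{op}})$.

\subsection{Auslander--Reiten sequences}
General references are \cite{ARS95,ASS06}. For $U\in\cN=\cN(A)$, let
\[
0\to\tau U\to E_U\to U\to0
\]
be the Auslander--Reiten sequence. We call $U$ and $\tau U$ the \emph{ends} of $U$, and we call $U$ \emph{fixed} if $\tau U=U$. Let $a(V,U)$ be the number of arrows $V\to U$ in the Auslander--Reiten quiver. It is the multiplicity of $V$ in $E_U$, and it equals $a(\tau U,V)$. We use the following facts about representation-finite algebras.
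\begin{enumerate}[(F1)]
\item We have $a(U,U)=0$ and $a(V,U)\le1$ \cite[\S IV.4]{ASS06}.
\item If there are arrows $V\to U$ and $U\to V$, then $U$ or $V$ is fixed. This is a case of the nonexistence of sectional cycles \cite{BS83}.
\item A block of $A$ with a fixed module is Morita equivalent to $k[x]/(x^n)$ \cite{Hos83}. So a component of $\Gamma(A)$ that contains a fixed module consists of fixed modules.
\end{enumerate}

We regard modules as elements of the free abelian group on the indecomposables, and extend $[-,-]$ bilinearly to this group. The multiplicities of an indecomposable $X$ in $L,M,N$ are written $\ell_X,m_X,n_X$. Put
\[
\mu_U=U+\tau U-E_U\qquad(U\in\cN).
\]
For indecomposable $X$, the defining property of Auslander--Reiten sequences gives
\begin{equation}\label{eq:dual}
[X,\mu_U]=\begin{cases}1&X=U,\\0&X\neq U,\end{cases}
\qquad
[\mu_U,X]=\begin{cases}1&X=\tau U,\\0&X\neq\tau U.\end{cases}
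\end{equation}

\subsection{Degenerations}
\begin{theorem}[Zwara \cite{Zwa99,Zwa02b}]\label{thm:zwara}
Let $M,N$ be modules of the same dimension over a representation-finite algebra.
\begin{enumerate}[(i)]
\item We have $N\in\Ob_M$ if and only if $[X,M]\le[X,N]$ for all modules $X$.
\item The variety $\Ob_M$ is unibranch; that is, its normalization map is bijective.
\end{enumerate}
\end{theorem}

For a degeneration $(M,N)$, put $\delta(X)=[X,N-M]\ge0$. This vanishes for projective $X$, so the \emph{support} $S=\{X\text{ indecomposable}:\delta(X)>0\}$ is contained in $\cN$. A module $L$ is determined by the numbers $[X,L]$ \cite{Aus82}. Hence \eqref{eq:dual} gives
\begin{equation}\label{eq:expand}
N=M+\sum_{U\in S}\delta(U)\mu_U.
\end{equation}
Writing $[N,N]-[M,M]$ as $[N-M,N]+[M,N-M]$ and as $[N,N-M]+[N-M,M]$, we get
\begin{equation}\label{eq:codim}
c(M,N)=\sum_{U\in S}\delta(U)(n_{\tau U}+m_U)=\sum_{U\in S}\delta(U)(n_U+m_{\tau U}).
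\end{equation}

\section{Tangent spaces at short degenerations}\label{sec:tangent}

\subsection{Upper and lower bounds}
The tangent space at $N$ of the scheme of modules, divided by $T_N\cO_N$, is $\Ext^1(N,N)$. So a degeneration $(M,N)$ defines a subspace
\[
\cT(M,N)=T_N\Ob_M/T_N\cO_N\subseteq\Ext^1(N,N).
\]
Let $t(M,N)$ be its dimension. The excess of $\Ob_M$ at $N$ is $\varepsilon(M,N)=t(M,N)-c(M,N)$.

For $S\subseteq\cN$, let $\Ext_S(X,Y)$ be the space of those $\xi\in\Ext^1(X,Y)$ whose pullback $\xi f$ is zero for every map $f\colon W\to X$ from an indecomposable $W\notin S$. This is an additive subfunctor of $\Ext^1$.

\begin{lemma}\label{lem:bounds}
Let $(M,N)$ be a degeneration with support $S$.
\begin{enumerate}[(i)]
\item We have $\cT(M,N)\subseteq\Ext_S(N,N)$.
\item Suppose that $N=X\oplus Y\oplus N_1$, that $\xi\in\Ext^1(X,Y)$ has middle term $E$, and that $E\oplus N_1\in\Ob_M$. Then $\xi\in\cT(M,N)$.
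\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W\notin S$ be indecomposable. The function $L\mapsto[W,L]$ on $\Ob_M$ attains its minimum at $N$, so it is constant near $N$. Since $\Ob_M$ is reduced, the spaces $\Hom(W,L)$ form a vector bundle near $N$. So every $f\colon W\to N$ extends along any tangent vector at $N$. This says that $f$ lifts to the middle term of the corresponding self-extension $\xi$, that is, $\xi f=0$.

(ii) Place a cocycle $z$ representing $\xi$ in the off-diagonal block from $X$ to $Y$. For $\lambda\ne0$, the point $N+\lambda z$ is a module isomorphic to $E\oplus N_1$. So this line lies in $\Ob_M$.
\end{proof}

Let $\Hom_S(X,Y)$ be the quotient of $\Hom(X,Y)$ by the maps that factor through a module with no summand in $S$. Such modules include the projectives. The Auslander--Reiten formula $\Ext^1(X,Y)\cong\underline{\Hom}(\tau^{-1}Y,X)^*$ is natural in $X$, and so it restricts to
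\begin{equation}\label{eq:AR}
\Ext_S(X,Y)\cong\Hom_S(\tau^{-1}Y,X)^*.
\end{equation}
For indecomposable $X$ and $Y$, this space is zero unless $X\in S$ and $Y\in\tau S$.

\subsection{One or two Auslander--Reiten sequences}

\begin{proposition}\label{prop:tangent}
Let $M$ be a module and $U,V\in\cN$. In each case below, assume that $L$ has nonnegative coefficients, so that $(M,L)$ is a degeneration by Theorem \ref{thm:zwara}(i).
\begin{enumerate}[(i)]
\item If $L=M+\mu_U$ and $U$ is not fixed, then
\[
c(M,L)=m_U+m_{\tau U}+1,\qquad\varepsilon(M,L)=m_Um_{\tau U}.
\]
\item If $L=M+\mu_U$ and $U$ is fixed, then for some $\eta\in\{0,1\}$,
\[
c(M,L)=2m_U+2,\qquad\varepsilon(M,L)=m_U^2+2m_U+2-\eta.
\]
\item If $L=M+\mu_U+\mu_V$, there is an arrow $V\to U$, and neither $U$ nor $V$ is fixed, then for some $\eta\in\{0,1\}$,
\[
t(M,L)=\ell_U\ell_{\tau U}+\ell_V\ell_{\tau V}+\ell_U\ell_{\tau V}-\eta.
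\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the support, and decompose
\[
\Ext_S(L,L)=\bigoplus_{X,Y}\Ext_S(X,Y)\otimes\Hom_k(k^{\ell_X},k^{\ell_Y}).
\]
We will check that each nonzero $\Ext_S(X,Y)$ is spanned by one class $\xi$, to which Lemma \ref{lem:bounds}(ii) applies for every decomposition $L=X\oplus Y\oplus L_1$. Granting this, $\cT(M,L)$ contains the whole summand indexed by $(X,Y)$ when $X\ne Y$. When $X=Y$, it contains $\xi\otimes g$ for every $g$ of rank one and square zero. These $g$ span the matrices of trace zero, so $\cT(M,L)$ contains a hyperplane of that summand.

Suppose first that $S=\{U\}$. A noninvertible endomorphism of $U$ factors through $E_U$, which has no summand $U$. So $\Hom_S(U,U)=k$. By \eqref{eq:AR}, the only nonzero space is $\Ext_S(U,\tau U)$. It is spanned by the Auslander--Reiten sequence, and $E_U\oplus L_1=M$. Thus $t(M,L)=(m_U+1)(m_{\tau U}+1)$ in case (i), and $t(M,L)=(m_U+2)^2-\eta$ in case (ii). The codimensions come from \eqref{eq:codim}, and the formulas for $\varepsilon$ follow.

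Now let $S=\{U,V\}$ as in (iii). By (F1) and (F2), the module $E_V$ has no summand in $S$, and the only summand of $E_U$ in $S$ is one copy of $V$. Factoring nonisomorphisms through $E_V$ and $E_U$ gives
\[
\Hom_S(V,V)=k,\qquad\Hom_S(U,V)=0,\qquad\Hom_S(U,U)=k,\qquad\Hom_S(V,U)=k\alpha,
\]
where $\alpha\colon V\to U$ is irreducible. The class of $\alpha$ is nonzero, since an irreducible map $V\to U$ factors only through modules having $V$ or $U$ as a summand.

So there are three nonzero spaces $\Ext_S(X,Y)$, each of dimension one, indexed by $(U,\tau U)$, $(V,\tau V)$ and $(U,\tau V)$. The first two are spanned by Auslander--Reiten sequences. For them $E\oplus L_1$ is $M+\mu_V$ or $M+\mu_U$, which lies in $\Ob_M$.

Let $\xi\colon0\to\tau V\to E\to U\to0$ span the third. For indecomposable $W$, the number $[W,U+\tau V-E]$ is the rank of
\[
\Hom(W,U)\to\Ext_S(W,\tau V),\qquad f\mapsto\xi f.
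\]
This rank is $0$ for $W\notin S$ and $1$ for $W=U$. It is also $1$ for $W=V$, because the functional on $\Hom_S(V,U)$ corresponding to $\xi$ is nonzero on $\alpha$, so that $\xi\alpha\ne0$. Hence $U+\tau V-E=\mu_U+\mu_V$, and $E\oplus L_1=M$. Only this third pair can have $X=Y$, which proves (iii).
\end{proof}

\section{Singular loci of thick degenerations}\label{sec:thick}

\begin{definition}
A degeneration $(M,N)$ is \emph{thick} if $m_X\ge3$ for all $X\in\cE(A)$.
\end{definition}

Let $(M,N)$ be thick with support $S$, and let $U,V\in S$ be distinct. Then
\[
M_U=M+\mu_U\qquad\text{and}\qquad M_{UV}=M+\mu_U+\mu_V
\]
are modules. Indeed, their coefficients at $X\in\cE(A)$ are at least $m_X-2$ by (F1). At a projective-injective $X$, every $\mu_W$ has coefficient at most $0$, so their coefficients are at least $n_X$ by \eqref{eq:expand}.

\begin{lemma}\label{lem:components}
The irreducible components of the singular locus of $\Ob_M$ that pass through $N$ are the distinct varieties $\Ob_{M_U}$, $U\in S$. Moreover, $\Ob_{M_U}\cap\Ob_{M_V}=\Ob_{M_{UV}}$ as sets.
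\end{lemma}

\begin{proof}
By Theorem \ref{thm:zwara}(i) and \eqref{eq:dual}, a point $L\in\Ob_M$ lies in $\Ob_{M_U}$ if and only if $[U,L]>[U,M]$. Likewise, it lies in $\Ob_{M_{UV}}$ if and only if this inequality holds for both $U$ and $V$. This gives the intersection formula. It also shows that the $\Ob_{M_U}$ contain $N$, and that none contains another. They lie in the singular locus, since $\varepsilon(M,M_U)>0$ by Proposition \ref{prop:tangent}.

There are finitely many orbits, so any component of the singular locus through $N$ is some $\Ob_L$ with $L\ne M$. The support of $(M,L)$ is nonempty, and it is contained in $S$ because $N\in\Ob_L$. Hence $\Ob_L\subseteq\Ob_{M_U}$ for some $U\in S$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $(M,N)$ and $(M',N')$ be thick degenerations over $A$ and $B$, with supports $S$ and $S'$. If $\Sing(M,N)=\Sing(M',N')$, there is a bijection $\phi\colon S\to S'$ such that the following hold for all $U\in S$ and $V\in S\setminus\{U\}$.
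\begin{enumerate}[(i)]
\item The module $U$ is fixed if and only if $\phi U$ is, and $\{m_U,m_{\tau U}\}=\{m'_{\phi U},m'_{\tau\phi U}\}$.
\item The degenerations $(M,M_U)$ and $(M',M'_{\phi U})$ have the same $c$ and $t$. So do $(M,M_{UV})$ and $(M',M'_{\phi U,\phi V})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose smooth morphisms $f\colon(Y,y)\to(\Ob_M,N)$ and $g\colon(Y,y)\to(\Ob_{M'},N')$. Let $Z\subseteq\Ob_M$ be an orbit closure through $N$. Normalization commutes with smooth base change, so $f^{-1}(Z)$ is unibranch by Theorem \ref{thm:zwara}(ii). In particular it is irreducible near $y$. Its codimension is that of $Z$, and the excess of $Y$ at its general point is the excess of $\Ob_M$ at a general point of $Z$.

The singular locus of $Y$ is the preimage of that of $\Ob_M$. By Lemma \ref{lem:components}, its components near $y$ are the $f^{-1}(\Ob_{M_U})$, and their pairwise intersections are the $f^{-1}(\Ob_{M_{UV}})$. The same holds for $g$. Matching the two descriptions gives $\phi$ and proves (ii).

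For (i), apply Proposition \ref{prop:tangent} to $(M,M_U)$:
\[
(c-1)^2-4\varepsilon=\begin{cases}(m_U-m_{\tau U})^2\ge0&\text{if $U$ is not fixed},\\-4m_U-7+4\eta<0&\text{if $U$ is fixed}.\end{cases}
\]
So $c$ and $\varepsilon$ decide whether $U$ is fixed. If it is, $c$ determines $m_U$. If it is not, $c-1$ and $\varepsilon$ are the sum and product of $m_U$ and $m_{\tau U}$.
\end{proof}

\section{Counting singularities}\label{sec:count}

\subsection{Small representatives}
We first show that a singularity shared by two algebras can be realized over the second without increasing the codimension.

\begin{lemma}\label{lem:small}
Suppose that $\Sing(M,N)=\Sing(M',N')$, possibly over different algebras. Then there is $N''\in\Ob_{M'}$ with $\Sing(M',N'')=\Sing(M,N)$ and $c(M',N'')\le c(M,N)$.
\end{lemma}

\begin{proof}
Take $Y,f,g$ as in the previous proof, with $Y$ connected and hence equidimensional. An irreducible component $Y_0$ of $f^{-1}(\cO_N)$ has codimension $c(M,N)$ in $Y$, and $Y$ has the singularity $\Sing(M,N)$ at each of its points. Since $\Ob_{M'}$ has finitely many orbits, $g$ maps a dense open subset of $Y_0$ into a single orbit $\cO_{N''}$. Then $\Sing(M',N'')=\Sing(M,N)$. The preimage $g^{-1}(\cO_{N''})$ has pure codimension $c(M',N'')$ and contains that open subset, which gives the inequality.
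\end{proof}

Call a degeneration $(M,N)$ \emph{trimmed} if every indecomposable summand of $N$ is an end of some element of the support.

\begin{lemma}\label{lem:cancel}
For every degeneration there is a trimmed one with the same singularity and the same codimension.
\end{lemma}

\begin{proof}
Let $W$ be an indecomposable summand of $N$ that is not an end of any element of the support. By \eqref{eq:expand} we have $m_W\ge n_W$, so we can write $M=M_0\oplus W$ and $N=N_0\oplus W$. By Theorem \ref{thm:zwara}(i) and \eqref{eq:codim}, the pair $(M_0,N_0)$ is a degeneration of the same codimension. By induction on dimension, it suffices to show that it has the same singularity.

By \eqref{eq:dual} and \eqref{eq:expand}, the point $N$ lies in the open set
\[
\Omega=\{L\in\Ob_M:[W,L]=[W,M],\ [L,W]=[M,W]\}.
\]
Put $\Omega_0=\{L_0\in\Ob_{M_0}:L_0\oplus W\in\Omega\}$, an open neighborhood of $N_0$. Let $d=\dim M$ and $d_0=\dim M_0$. Let $Y$ be the variety of tuples $(L,f,g,h)$, where $L\in\Omega$, the maps $f\colon W\to L$ and $g\colon L\to W$ are homomorphisms with $gf$ invertible, and $h\colon k^{d_0}\to\ker g$ is a linear isomorphism. Then $Y$ is a frame bundle over an open subset of a vector bundle on $\Omega$. So $Y\to\Omega$ is smooth.

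Transporting the module structure of $\ker g$ along $h$ gives a module $L_0$ with $L\cong L_0\oplus W$. It lies in $\Omega_0$ by Theorem \ref{thm:zwara}(i). The morphism
\[
Y\to\Omega_0\times GL(d)\times\Aut(W),\qquad(L,f,g,h)\mapsto\bigl(L_0,\ (h\ f),\ gf\bigr)
\]
is an isomorphism. Its inverse transports $L_0\oplus W$ along the given element $(h\ f)$ of $GL(d)$, and recovers $g$ from $gh=0$ and the value of $gf$. So $Y\to\Omega_0$ is also smooth, and the decomposition $N=N_0\oplus W$ gives a point of $Y$ over both $N$ and $N_0$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:sqrt}
There is a constant $C$, depending only on the algebra, such that every degeneration satisfies $\delta(X)\le C\sqrt{c(M,N)}$ for all indecomposable $X$.
\end{lemma}

\begin{proof}
Let $D=\max_X\delta(X)$, which we may assume is positive, and let $h=\max_X\sum_Y[X,Y]$, where $X,Y$ run over the indecomposables. Since $\delta(X)=\sum_Y[X,Y](n_Y-m_Y)$, some $Y$ has $n_Y-m_Y\ge D/h$. By \eqref{eq:expand},
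\[
n_Y-m_Y\le\delta(Y)+\delta(\tau^{-1}Y).
\]
So $Y$ is an end of some $U$ with $\delta(U)\ge D/(2h)$. Now \eqref{eq:codim} gives $c(M,N)\ge\delta(U)n_Y\ge D^2/(2h^2)$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $e=e(B)$. As $c\to\infty$, the number of trimmed degenerations over $B$ of codimension at most $c$ is $O((c\log c)^e)$. The number of those which are not thick is $O(\sqrt c\,(c\log c)^{e-1})$, and in particular is $o(c^e)$.
\end{proposition}

\begin{proof}
In a trimmed degeneration, all indecomposable summands of $N$ lie in $\cE(B)$. By \eqref{eq:expand}, the degeneration is therefore determined by the $e$ pairs $(\delta(X),n_X)$ with $X\in\cE(B)$. Since it is trimmed, \eqref{eq:codim} gives $n_X\le c$. The same formula gives $\delta(X)n_X\le c$. By Lemma \ref{lem:sqrt}, each pair has at most
\[
(c+1)+\sum_{1\le j\le C\sqrt c}\Bigl(\frac cj+1\Bigr)=O(c\log c)
\]
possible values. This proves the first bound.

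If the degeneration is not thick, then $m_X\le2$ for some $X\in\cE(B)$. The number $n_X$ is determined by $m_X$ and the function $\delta$. So for this $X$ we may record $(\delta(X),m_X)$ instead, and this pair has only $O(\sqrt c)$ possible values.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $e=e(A)$ and $r=|\cN(A)|$. If $e=0$, then (i) and (ii) are trivial, so we assume $e>0$ in proving them. Write $\cE(A)=\{X_1,\dots,X_e\}$ and $b_i=5^{3^i}$. Let $q$ be a large integer. The implied constants below depend only on $A$ and $B$.

Consider all modules $M$ with
\begin{equation}\label{eq:box}
b_iq\le m_{X_i}\le2b_iq\qquad(1\le i\le e)
\end{equation}
and with $m_X=r$ for each projective-injective indecomposable $X$. There are at least $q^e$ of them. The intervals in \eqref{eq:box} are disjoint. Also, $m_{X_i}m_{X_j}$ lies between $b_ib_jq^2$ and $4b_ib_jq^2$, and the numbers $b_ib_j$ with $i\le j$ are distinct powers of $5$. Hence
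\begin{equation}\label{eq:separate}
|m_{X_i}m_{X_j}-m_{X_u}m_{X_v}|\ge q^2\qquad\text{unless }\{i,j\}=\{u,v\}.
\end{equation}
For each such $M$, put $N=M+\sum_{U\in\cN(A)}\mu_U$. For large $q$, the pair $(M,N)$ is a thick degeneration with support $\cN(A)$. By \eqref{eq:codim}, its codimension is $O(q)$.

\smallskip
(i) By Proposition \ref{prop:compare}(i), the singularity $\Sing(M,N)$ determines the set $\{m_X:X\in\cE(A)\}$, and so it determines $M$ within our family. We thus have at least $q^e$ distinct singularities. By hypothesis and Lemmas \ref{lem:small} and \ref{lem:cancel}, each is the singularity of a trimmed degeneration over $B$ of codimension $O(q)$. Proposition \ref{prop:count} gives $q^e=O((q\log q)^{e(B)})$, so $e\le e(B)$.

\smallskip
(ii) Suppose that $e(B)=e$. By Proposition \ref{prop:count}, only $o(q^e)$ of these trimmed degenerations over $B$ fail to be thick. So for every large $q$ there are a member $(M,N)$ of our family and a thick degeneration $(M',N')$ over $B$ with the same singularity. Proposition \ref{prop:compare} gives an injection $\phi\colon\cN(A)\to\cN(B)$.

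We first construct $\psi$. By Proposition \ref{prop:compare}(i), each of the $e$ distinct numbers $m_X$, $X\in\cE(A)$, equals $m'_Y$ for some $Y\in\cE(B)$. Since $|\cE(B)|=e$, the rule $m'_{\psi X}=m_X$ defines a bijection $\psi$, and
\begin{equation}\label{eq:ends}
\psi\{U,\tau U\}=\{\phi U,\tau\phi U\}\qquad(U\in\cN(A)).
\end{equation}

Next we count arrows. Let $U,V\in\cN(A)$ be distinct. By \eqref{eq:dual}, the number $[\mu_U,\mu_V]$ is the coefficient of $V$ in $\mu_U$. Therefore
\begin{align*}
c(M,M_{UV})-c(M,M_U)-c(M,M_V)&=[\mu_U,\mu_V]+[\mu_V,\mu_U]\\
&=\bigl|\{U,\tau U\}\cap\{V,\tau V\}\bigr|-a(V,U)-a(U,V).
\end{align*}
The same formula holds over $B$. Proposition \ref{prop:compare}(ii) and \eqref{eq:ends} then give
\begin{equation}\label{eq:edges}
a(V,U)+a(U,V)=a(\phi V,\phi U)+a(\phi U,\phi V).
\end{equation}
In particular, no arrow joins the images of different components of $\Gamma(A)$.

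Let $\cC$ be a component. If it contains a fixed module, then all modules in $\cC$ and $\phi\cC$ are fixed, by (F3) and Proposition \ref{prop:compare}(i). Between fixed modules we have $a(V,U)=a(U,V)$. So \eqref{eq:ends} and \eqref{eq:edges} show that $(+)$ holds.

Suppose instead that $\cC$ has no fixed module. Then neither does $\phi\cC$. Call $U\in\cC$ \emph{positive} if $\psi U=\phi U$, and \emph{negative} if $\psi U=\tau\phi U$. By \eqref{eq:ends}, exactly one of these holds. Let $V\to U$ be an arrow of $\cC$. By (F1), (F2) and \eqref{eq:edges}, exactly one arrow joins $\phi U$ and $\phi V$. Put
\[
(Y,Z)=\begin{cases}(\phi U,\ \tau\phi V)&\text{if this arrow is }\phi V\to\phi U,\\(\tau\phi U,\ \phi V)&\text{if this arrow is }\phi U\to\phi V.\end{cases}
\]
Apply Proposition \ref{prop:tangent}(iii) to both sides of $t(M,M_{UV})=t(M',M'_{\phi U,\phi V})$. The multiplicities appearing there differ from those of $M$ and $M'$ by $O(1)$. By \eqref{eq:ends}, the first two terms on the two sides agree up to $O(q)$. What remains is
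\[
m_Um_{\tau V}=m'_Ym'_Z+O(q).
\]
For large $q$, the inequality \eqref{eq:separate} forces $\{\psi U,\psi\tau V\}=\{Y,Z\}$.

In fact $\psi U=Y$ and $\psi\tau V=Z$. Otherwise $\psi U=Z\ne Y=\psi\tau V$. Then $U$ is an end of $V$ by \eqref{eq:ends}, although it is neither $V$ nor $\tau V$, which is absurd.

So in the first case $U$ and $V$ are both positive and $\phi$ preserves the arrow. In the second case both are negative and $\phi$ reverses it. Since $\cC$ is connected, either $(+)$ or $(-)$ holds on all of $\cC$.

\smallskip
(iii) Applying (i) in both directions gives $e(A)=e(B)$. Applying (ii) in both directions then gives $|\cN(A)|=|\cN(B)|$, so $\phi$ is bijective.
\end{proof}

\begin{remark}
Let $s_A(c)$ be the number of classes $\Sing(M,N)$ over $A$ with $c(M,N)\le c$. Lemma \ref{lem:cancel}, Proposition \ref{prop:count} and the family \eqref{eq:box} show that $\log s_A(c)/\log c$ tends to $e(A)$.
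\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:dynkin}]
The ``if'' direction follows by transposition. Suppose that $\Sing(Q)=\Sing(Q')$. The only Dynkin quiver with $e=0$ is $A_1$, so we may assume that both quivers have at least two vertices.

Recall that the projectives span a copy of $Q$ or $Q^{\mathrm{op}}$, according to a fixed convention, in the Auslander--Reiten quiver of $kQ$. Let $P(Q)$ be its full subquiver on the noninjective projectives. There is a projective-injective indecomposable exactly when $Q$ is equioriented of type $A_n$, and in that case $P(Q)$ is equioriented of type $A_{n-1}$. So $P(Q)$ is always connected.

The map $\tau^{-1}$ identifies $P(Q)$ with a full subquiver of $\Gamma(kQ)$. Since $kQ$ is hereditary, every immediate predecessor of a projective is projective. So if $U$ and $\tau U$ are both nonprojective, they are joined in $\Gamma(kQ)$ through a summand of $E_U$. Every $\tau$-orbit contains a projective, and it follows that $\Gamma(kQ)$ is connected.

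Now apply Theorem \ref{thm:main}(iii). Replacing $Q'$ by its opposite interchanges $(+)$ and $(-)$, so we may assume that $(+)$ holds. Then $\psi$ maps $\cE(kQ)\setminus\cN(kQ)$, the vertex set of $P(Q)$, onto the vertex set of $P(Q')$. It satisfies $\phi\tau^{-1}=\tau^{-1}\psi$ there, and so $P(Q)\cong P(Q')$.

If neither quiver is equioriented of type $A$, this says that $Q\cong Q'$. Suppose that one of them, say $Q$, is equioriented of type $A_n$. Then $P(Q')$ is equioriented of type $A_{n-1}$. If $kQ'$ had no projective-injective indecomposable, $Q'$ itself would be equioriented of type $A_{n-1}$, and so would have one. Hence $Q'$ is equioriented of type $A_n$.
\end{proof}

\begin{remark}
The proof gives more when $Q$ and $Q'$ have the same underlying Dynkin graph and $Q$ is not equioriented of type $A$. Then $e(kQ)\ge e(kQ')$ and $|\cN(kQ)|=|\cN(kQ')|$. So the inclusion $\Sing(Q)\subseteq\Sing(Q')$ already forces $Q'\cong Q$ or $Q'\cong Q^{\mathrm{op}}$. For example, consider the two orientations of $D_4$ with three and with two arrows pointing to the central vertex. Each has a singularity that never occurs for the other.
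\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:selfinj}]
Derived equivalent selfinjective algebras have the same singularities by \cite{SZ03}. Conversely, suppose that $\Sing(A)=\Sing(B)$. If $e(A)=e(B)=0$, both algebras are simple, and so they are Morita equivalent.

Otherwise, $\Gamma(A)$ together with $\tau$ is the stable Auslander--Reiten quiver of $A$. By Riedtmann \cite{Rie80}, it has the form $\mathbb Z\Delta/\langle\tau^{-p}\zeta\rangle$, where $\Delta$ is a Dynkin diagram, $p\ge1$, and $\zeta$ is an automorphism with a fixed vertex. The triple consisting of $\Delta$, $p$ and the order of $\zeta$ is an invariant of this translation quiver, and it is unchanged on passing to the opposite translation quiver. By Asashiba \cite{Asa99}, standard algebras with the same triple are derived equivalent. So it suffices to show that the stable Auslander--Reiten quivers of $A$ and $B$ are isomorphic or anti-isomorphic.

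If $\Delta=A_1$, then $\Gamma(A)$ has no arrows, and by Theorem \ref{thm:main}(iii) neither does $\Gamma(B)$. Each is then a single $\tau$-orbit with $e(A)=e(B)$ elements. If $\Delta\ne A_1$, then $\Gamma(A)$ is connected. Here $\cE(A)=\cN(A)$, so case $(+)$ gives $\phi\tau=\tau\phi$ and case $(-)$ gives $\phi\tau=\tau^{-1}\phi$. Thus $\phi$ is an isomorphism or an anti-isomorphism of translation quivers.
\end{proof}

\section{Independence of orientation outside Dynkin type}\label{sec:euclid}

An exact $k$-linear functor $\Phi\colon\md A\to\md B$ is \emph{Hom-controlled} if $[\Phi M,\Phi N]-[M,N]$ is a bilinear function of the dimension vectors of $M$ and $N$. Zwara proved that such a functor sends each degeneration $(M,N)$ to a degeneration with $\Sing(\Phi M,\Phi N)=\Sing(M,N)$ \cite[Theorem 1.2]{Zwa02a}. By symmetry, Theorem \ref{thm:euclid} follows from the next proposition.

\begin{proposition}
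If $A$ and $B$ are derived equivalent path algebras of Euclidean quivers, there is a Hom-controlled functor $\md A\to\md B$.
\end{proposition}

\begin{proof}
We use right modules. There are a weighted projective line $\mathbb X$ and tilting bundles $T,T'$ on it with $\End T=A$ and $\End T'=B$; see \cite{GL87,Len07}. Thus $\Ext^1(T,T)=0$, the functor $\Hom(T,-)$ identifies $\operatorname{add}T$ with the projective $A$-modules, and $\mathbf R\Hom(T',-)$ is an equivalence from $D=D^b(\operatorname{coh}\mathbb X)$ to $D^b(\md B)$.

Write $F(n)$ for the twist of $F$ by $n$ times the canonical element $\vec c$. By Serre vanishing and duality, we can fix $n>0$ with
\begin{equation}\label{eq:vanish}
\Ext^1(T',T(n))=0,\qquad\Hom(T',T(-n))=0,\qquad\Hom(T(n),T(-n))=0.
\end{equation}
Choose a nonzero element $s$ of degree $2n\vec c$ in the homogeneous coordinate ring. Multiplication by $s$ is a natural transformation $F(-n)\to F(n)$, and it is injective when $F$ is a vector bundle. Let $\overline F$ denote its cokernel.

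Every $A$-module has a standard projective resolution
\[
0\to P_1(M)\xrightarrow{\ \partial\ }P_0(M)\to M\to0.
\]
The $P_i$ are exact functors, and the multiplicities of the indecomposable summands of $P_i(M)$ are linear in the dimension vector of $M$. Regard $P_i(M)$ as an object of $\operatorname{add}T$, and define the complex
\[
C(M)=\bigl[P_1(M)(-n)\xrightarrow{\ s\partial\ }P_0(M)(n)\bigr]
\]
in degrees $-1$ and $0$. It lies in a triangle
\[
P_0(M)(n)\xrightarrow{\ \iota\ }C(M)\xrightarrow{\ \pi\ }P_1(M)(-n)[1]\longrightarrow P_0(M)(n)[1].
\]
By \eqref{eq:vanish}, the complex $\mathbf R\Hom(T',C(M))$ is concentrated in degree $0$. So $\Phi M=\Hom_D(T',C(M))$ defines an exact functor, and
\[
\Hom_B(\Phi M,\Phi N)=\Hom_D(C(M),C(N)).
\]

Write $P_i=P_i(M)$, and use primes for the objects and maps belonging to $N$. We compute the dimension of the last space by means of
\[
\rho\colon\Hom_D(C(M),C(N))\to\Ext^1(P_0(n),P_1'(-n)),\qquad f\mapsto\pi'f\iota.
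\]

\emph{The map $\rho$ is surjective.} Let $\xi$ be in the target. Since $\Ext^1(P_0(n),P_1'(n))=0$, the class $\xi$ is the composite of some $h\colon P_0(n)\to\overline{P_1'}$ with the connecting map $\overline{P_1'}\to P_1'(-n)[1]$. The element $s$ annihilates $\overline{P_1'}$, so by naturality $h$ factors through a map $\overline h\colon\overline{P_0}\to\overline{P_1'}$.

Projection in degree $0$ is a chain map $C(M)\to\overline{P_0}$. The sheaf $\overline{P_1'}$ is quasi-isomorphic to $[P_1'(-n)\xrightarrow{s}P_1'(n)]$, which maps to $C(N)$ by $(1,\partial')$. The resulting composite
\[
C(M)\to\overline{P_0}\xrightarrow{\ \overline h\ }\overline{P_1'}\to C(N)
\]
is sent to $\xi$ by $\rho$.

\emph{The kernel of $\rho$ is the space of chain maps $C(M)\to C(N)$.} Chain maps clearly give elements of the kernel. Suppose that a chain map $(f_1,f_0)$ is zero in $D$. The triangles show that $f_0\colon P_0(n)\to P_0'(n)$ factors through $P_1'(-n)$, and that $f_1\colon P_1(-n)\to P_1'(-n)$ factors through $P_0(n)$. Both are then zero by \eqref{eq:vanish}.

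Conversely, let $\rho(f)=0$. Then $f\iota=\iota'f_0$ for some $f_0$, and completing to a morphism of triangles gives a chain map $(f_1,f_0)$. The difference between $f$ and this chain map factors through $\pi$. Since
\[
\Hom_D(P_1(-n)[1],C(N))=\Hom(P_1(-n),H^{-1}C(N)),
\]
the difference is itself a chain map.

Finally, $s$ is injective on bundles, so chain maps $C(M)\to C(N)$ are the same as chain maps between the standard resolutions. The latter space maps onto $\Hom_A(M,N)$, with kernel isomorphic to $\Hom(P_0,P_1')$. Altogether,
\[
[\Phi M,\Phi N]-[M,N]=\dim\Hom\bigl(P_0(M),P_1(N)\bigr)+\dim\Ext^1\bigl(P_0(M)(n),P_1(N)(-n)\bigr).
\]
The right side is bilinear in the dimension vectors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trees}]
If $\Delta$ is Dynkin, take a bipartite orientation and an orientation with a path of length two. These are neither isomorphic nor anti-isomorphic, so their singularities differ by Corollary \ref{cor:dynkin}.

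If $\Delta$ is Euclidean, any two orientations are related by reflections at sinks and sources. So they are derived equivalent, and Theorem \ref{thm:euclid} applies.

If $\Delta$ is wild, every orientation $Q$ is strictly wild: for each algebra $A$ there is a fully faithful exact functor $\md A\to\md kQ$ \cite[Chapters XVIII--XIX]{SS07}. Such a functor is Hom-controlled. So $\Sing(Q)$ is the union of the sets $\Sing(A)$ over all algebras $A$, and it does not depend on $Q$.
\end{proof}

\begin{remark}
We do not know whether the converse of Theorem \ref{thm:euclid} holds. The argument of Section \ref{sec:count} needs the number of indecomposables to be finite.
\end{remark}

\end{document}
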